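# A SHORT PROOF OF ASYMPTOTIC NORMALITY FOR KERNEL ESTIMATION IN TIME-VARYING ARCH PROCESSES

Claude

*Autonomous unpublished manuscript*

A short, self-contained proof is given of the limit theorem of Dahlhaus and Subba Rao for the weighted quasi-likelihood estimator of a time-varying ARCH($p$) process, including the bias caused by nonstationarity. It rests on two algebraic identities for the score and one contraction inequality. The innovations need only a fourth moment, and no density is assumed. The bandwidth condition $b^{13}N\to0$ printed in the original theorem is shown to be insufficient. The bias formula is proved under the sharp condition $b^7N\to0$, and a corrected centering gives asymptotic normality for all bandwidths.

**1. Introduction.** The ARCH model of Engle [6] describes volatility by a recursion with constant coefficients. Dahlhaus and Subba Rao [5] let these coefficients vary in rescaled time and estimated them by a kernel-weighted Gaussian likelihood. Their main result ([5], Theorem 3) says that, with sample size $N$ and bandwidth $b$, the estimator is asymptotically normal at rate $\sqrt{bN}$, with an explicit bias of order $b^2$. Their proof first establishes consistency. It then differentiates the approximating stationary process three times and shows that derivatives of the score are near epoch dependent on a mixing sequence. This requires a density for the innovations and twelve moments of the process.

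Several general theories have appeared since. Dahlhaus, Richter and Wu [4] replace mixing by functional dependence measures, which their stochastic bias expansion also requires for the derivative process. Bardet, Doukhan and Wintenberger [1] avoid derivative processes by coupling, but their limit theorem needs $b^3N\to0$, so that no bias appears. The work closest to ours is that of Kristensen and Lee [11]. They center the score at the true parameter curve, where it is a martingale difference, and we borrow this idea. They prove consistency separately and then expand the score by the mean value theorem. For the estimator studied here, their bias analysis still involves a derivative process. The weighted least-squares estimators in [8, 12] are easier to analyze, but they are different estimators, and their bias is left there as a random term of order $b$.

In this paper the proof is shortened in three places.

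* An exact formula for the difference of two scores yields consistency, the rate and the linearization in one step.
* The random part of the bias is a martingale plus an average of bounded Lipschitz functions of the data with a factor $O(b)$. Elementary variance bounds dispose of both.
* Only the expectation of one bounded matrix has to be differentiated in time. By the Cauchy–Schwarz inequality this needs no additional moments.

Some other ingredients are familiar. The weighted regression form of the score appears in [3, 8], and the boundedness of the weighted regressors is standard for stationary models [2, 7]. Restarting a contractive recursion to bound its dependence is a known device; see [15] and [1]. Truquet [13] also obtains bias expansions from the smoothness of the stationary law.

One hypothesis in [5] has to be corrected. Part (ii) of the theorem is stated for $b^{13}N\to0$, and in that range it is false. We prove it for $b^7N\to0$, which cannot be improved under the assumptions of [5], and we give the correct centering for all remaining bandwidths. Every other assertion of the theorem is proved as stated.

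Section 2 introduces the process, and Section 3 proves the limit theorem. The bias is computed in Section 4, and Section 5 contains the counterexample. Three short lemmas are proved in the Appendix. No result of [5] is used.

**2. The process and its stationary approximation.** Let $\mathbf a_u=(a_0(u),\dots,a_p(u))^T$. The tvARCH($p$) process is given, for $t=1,\dots,N$, by

$$
X_{t,N}=Z_t\,(\mathbf a_{t/N}^TY_t)^{1/2},\qquad Y_t=(1,X_{t-1,N}^2,\dots,X_{t-p,N}^2)^T. \tag{1}
$$

We take $p\ge1$. For $p=0$ we have $Y_t\equiv1$, and the same proof applies with Lemmas 1, 3 and 4 trivial. Put $\mathcal F_t=\sigma(Z_s:s\le t)$, and let $\mathcal Y$ be the set of nonnegative vectors in $\mathbb R^{p+1}$ with first entry 1. The letter $K$ denotes constants that are uniform in $N$, time and the parameter.

ASSUMPTION 1. The $Z_t$ are i.i.d. with $\mathbb EZ_t=0$ and $\mathbb EZ_t^2=1$. The functions $a_j:[0,1]\to[0,\infty)$ are Lipschitz, and $\sum_{j=1}^pa_j(u)\le q$ for all $u$ and some $q\in(0,1)$. The starting values $X_{t,N}$, $t\le0$, are $\mathcal F_0$-measurable with uniformly bounded second moments.

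The stationary approximation at time $u$ is the Volterra series (cf. [9])

$$
\tilde X_t(u)^2=\sum_{r\ge0}\ \sum_{1\le j_1,\dots,j_r\le p}a_0(u)Z_t^2\prod_{i=1}^ra_{j_i}(u)Z^2_{t-j_1-\dots-j_i}. \tag{2}
$$

The terms with a given $r$ have total expectation at most $a_0(u)q^r$, so the series converges almost surely and in $L^1$. Splitting off $j_1$ shows that $\tilde X_t(u)^2=Z_t^2\,\mathbf a_u^T\tilde Y_t(u)$, where $\tilde Y_t(u)$ is formed as in (1).

The next lemma contains all we need about approximation and dependence. Let $\lambda=q^{1/p}$.

LEMMA 1. *Under Assumption 1, for $1\le s\le t\le N$, $u\in[0,1]$, bounded $f:\mathcal Y\to\mathbb R$ and Lipschitz $g:\mathcal Y\to\mathbb R$,*

$$
\mathbb E|Y_t-\tilde Y_t(u)|\le K\big(|t/N-u|+N^{-1}+\lambda^t\big), \tag{3}
$$

$$
|\operatorname{cov}(f(Y_s),g(Y_t))|\le K\|f\|_\infty\operatorname{Lip}(g)\,\lambda^{t-s}. \tag{4}
$$

*The bound (4) also holds for the process $\tilde Y_t(u)$.*

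The proof is in Appendix A.1.

**3. The kernel quasi-likelihood estimator.** Fix $0<\rho_1\le\rho_2<\infty$ and consider the compact convex set

$$
\Omega=\Big\{\alpha\in\mathbb R^{p+1}:\ \rho_1\le\alpha_0\le\rho_2,\ \ \alpha_1,\dots,\alpha_p\ge\rho_1,\ \ \sum_{j=1}^p\alpha_j\le1\Big\}.
$$

ASSUMPTION 2. (i) Assumption 1 holds and $0<\operatorname{var}(Z_0^2)<\infty$.

(ii) We have $u_0\in(0,1)$ and $\mathbf a:=\mathbf a_{u_0}\in\operatorname{Int}(\Omega)$. The integer $t_0$ satisfies $|u_0-t_0/N|<1/N$. Moreover $b\to0$ and $n:=bN\to\infty$.

(iii) The kernel $W$ has bounded variation and vanishes outside $[-1/2,1/2]$, with $\int W(x)\,dx=1$ and $\int xW(x)\,dx=0$. It may take negative values.

(iv) [Needed only for the bias formula.] Each $a_j$ has a bounded third derivative.

REMARK 1. These conditions follow from those of [5], where the process is started from zero. The requirement $\operatorname{var}(Z_0^2)>0$ is implicit there: without it $\tilde Y_t(u_0)$ is constant, and the matrix $\Sigma$ below has no inverse. We drop the moment of order $4(1+\delta)$, the density and the twelfth-moment condition, that is, Assumption 2(ii), (v) and (vi) of [5].

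Let $c_k=n^{-1}W((t_0-k)/n)$. The estimator $\hat{\mathbf a}$ is any measurable minimizer over $\Omega$ of

$$
\mathcal L_N(\alpha)=\sum_kc_k\ell_k(\alpha),\qquad \ell_k(\alpha)=\frac12\Big(\log\alpha^TY_k+\frac{X_{k,N}^2}{\alpha^TY_k}\Big). \tag{5}
$$

Here and below $k$ ranges over the window $|k-t_0|\le n/2$, which lies in $\{p+1,\dots,N\}$ for large $N$. Define $\tilde\ell_k(u,\alpha)$ in the same way from $\tilde X(u)$. Write $\tilde Y_k=\tilde Y_k(u_0)$ and

$$
\tilde{\mathcal L}_N(\alpha)=\sum_kc_k\tilde\ell_k(u_0,\alpha),\qquad \mathcal B_N=\mathcal L_N-\tilde{\mathcal L}_N,\qquad \mathcal L(u,\alpha)=\mathbb E\tilde\ell_0(u,\alpha).
$$

The argument is built on the matrices

$$
H(y,\alpha)=\frac{yy^T}{2(\alpha^Ty)^2},\qquad G(u,\alpha)=\mathbb EH(\tilde Y_0(u),\alpha),\qquad \Sigma=G(u_0,\mathbf a).
$$

Let $\nabla$ be the gradient in $\alpha$. Differentiating (5) and inserting (1) gives the first identity,

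$$
\nabla\ell_k(\alpha)=H(Y_k,\alpha)\,(\alpha-Z_k^2\mathbf a_{k/N}). \tag{6}
$$

The same formula holds for $\tilde\ell_k(u,\alpha)$ with $\tilde Y_k(u)$ and $\mathbf a_u$. Since $H$ is bounded, we may differentiate under the expectation and obtain

$$
\nabla\mathcal L(u,\alpha)=G(u,\alpha)(\alpha-\mathbf a_u). \tag{7}
$$

The second identity is, for $\alpha,\theta\in\Omega$ and $R(y,\alpha,\theta)=1+\alpha^Ty/\theta^Ty$,

$$
\nabla\ell_k(\alpha)-\nabla\ell_k(\theta)=\Big\{1+R(Y_k,\alpha,\theta)\Big(\frac{X_{k,N}^2}{\theta^TY_k}-1\Big)\Big\}H(Y_k,\alpha)\,(\alpha-\theta). \tag{8}
$$

To check it, put $x=X_{k,N}^2$, $v=\alpha^TY_k$ and $z=\theta^TY_k$, and multiply by $Y_k/2$ in

$$
\Big(\frac1v-\frac x{v^2}\Big)-\Big(\frac1z-\frac x{z^2}\Big)=\Big\{1+\Big(1+\frac vz\Big)\Big(\frac xz-1\Big)\Big\}\frac{v-z}{v^2}.
$$

The functions $H$ and $R$ are rational and homogeneous of degree zero in $y$, and $\alpha^Ty\ge\rho_1|y|$ for $y\ge0$ and $\alpha\in\Omega$. Since $|y|\ge1$ on $\mathcal Y$, both are bounded and Lipschitz in all their arguments for $y\in\mathcal Y$ and $\alpha,\theta\in\Omega$. Homogeneity also gives

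$$
|\partial_y^rH(y,\alpha)|\le K|y|^{-r},\qquad r=1,2. \tag{9}
$$

In the window we have $|c_k|\le K/n$ and $|k/N-u_0|\le Kb$. Let $w_2=\int W(x)^2dx$ and $w(r)=\int x^rW(x)\,dx$. Riemann sums of a function of bounded variation with mesh $1/n$ have error $O(1/n)$. Hence, for $r\ge1$,

$$
\sum_kc_k=1+O(n^{-1}),\qquad n\sum_kc_k^2\to w_2,\qquad \sum_kc_k\Big(\frac kN-u_0\Big)^r=(-b)^rw(r)+O(N^{-1}). \tag{10}
$$

From now on Assumption 2(i)–(iii) is in force, $N$ is large, and $\delta=b+n^{-1/2}$. The next two lemmas are proved in Appendix A.2.

LEMMA 2. (a) *Uniformly in $k$ and $\alpha\in\Omega$, we have $\mathbb E|Y_k-\tilde Y_k|\le Kb$ and $|G(k/N,\alpha)-G(u_0,\alpha)|\le Kb$. Moreover*

$$
A(\alpha):=\sum_kc_kG(k/N,\alpha)=G(u_0,\alpha)+O(\delta).
$$

(b) *If the functions $f_k$ on $\mathcal Y$ have sup norm and Lipschitz constant at most $C$, then*

$$
\Big\|\sum_kc_k\{f_k(Y_k)-\mathbb Ef_k(\tilde Y_k(k/N))\}\Big\|_2\le KCn^{-1/2}.
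$$

*The same bound holds for $\sum_kc_k\{f_k(\tilde Y_k)-\mathbb Ef_k(\tilde Y_k)\}$.*

(c) *If $g_k$ is $\mathcal F_{k-1}$-measurable, then $\|\sum_kc_k(Z_k^2-1)g_k\|_2\le Kn^{-1/2}\max_k\|g_k\|_2$.*

LEMMA 3. *There is $\gamma>0$ such that $G(u_0,\alpha)\ge2\gamma I$ for all $\alpha\in\Omega$.*

We use the martingale central limit theorem in the following form ([10], Corollary 3.1, with the Cramér–Wold device). Let $D_{k,N}$ be square integrable martingale difference vectors for $(\mathcal F_k)$. Suppose that $\sum_k\mathbb E(D_{k,N}D_{k,N}^T\mid\mathcal F_{k-1})$ converges in probability to a constant matrix $\Gamma$, and that $\sum_k\mathbb E[|D_{k,N}|^2;|D_{k,N}|>\varepsilon]\to0$ for all $\varepsilon>0$. Then $\sum_kD_{k,N}\xrightarrow{\mathcal D}\mathcal N(0,\Gamma)$.

PROPOSITION 1. *We have $\sqrt n\,\nabla\tilde{\mathcal L}_N(\mathbf a)\xrightarrow{\mathcal D}\mathcal N\big(0,\tfrac12w_2\operatorname{var}(Z_0^2)\,\Sigma\big)$.*

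PROOF. By (6), the summands are the martingale differences

$$
D_{k,N}=\sqrt n\,c_k(1-Z_k^2)\,\frac{\tilde Y_k}{2\mathbf a^T\tilde Y_k}.
$$

Their conditional variances add up to $\frac12\operatorname{var}(Z_0^2)\sum_knc_k^2H(\tilde Y_k,\mathbf a)$. This converges to the stated matrix by (10) and Lemma 2(b) with $f_k=nc_kH(\cdot,\mathbf a)$. There are at most $n+1$ summands and $|D_{k,N}|\le Kn^{-1/2}|Z_k^2-1|$, so the Lindeberg condition follows from $\mathbb EZ_0^4<\infty$. $\square$

The deterministic part of the score is

$$
m_N(\theta)=\sum_kc_k\nabla\mathcal L(k/N,\theta)=\sum_kc_kG(k/N,\theta)(\theta-\mathbf a_{k/N}).
$$

In the next two propositions, $\theta$ is a nonrandom sequence in $\Omega$ with $\theta-\mathbf a=O(b)$. The main case is $\theta=\mathbf a$. Note that $|\theta-\mathbf a_{k/N}|\le Kb$, so $m_N(\theta)=O(b)$.

PROPOSITION 2. *We have $\nabla\mathcal L_N(\theta)=\nabla\tilde{\mathcal L}_N(\mathbf a)+m_N(\theta)+O_p(N^{-1/2})$.*

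PROOF. By (6),

$$
\nabla\mathcal L_N(\theta)-\nabla\tilde{\mathcal L}_N(\mathbf a)=\sum_kc_kH(Y_k,\theta)(\theta-\mathbf a_{k/N})+\sum_kc_k(1-Z_k^2)g_k,
$$

where $g_k=H(Y_k,\theta)\mathbf a_{k/N}-H(\tilde Y_k,\mathbf a)\mathbf a$. Lemma 2(b) with $C=Kb$ shows that the first sum is $m_N(\theta)+O_p(bn^{-1/2})$. The $g_k$ are bounded, and $\mathbb E|g_k|\le Kb$ by Lemma 2(a), so $\|g_k\|_2\le K\sqrt b$. By Lemma 2(c), the second sum is $O_p(\sqrt{b/n})$. Finally, $bn^{-1/2}\le\sqrt{b/n}=N^{-1/2}$. $\square$

The following step replaces both the consistency proof and the Taylor expansion of the likelihood.

PROPOSITION 3. *With probability tending to one, $\hat{\mathbf a}-\theta=-\{\Sigma^{-1}+O_p(\delta)\}\nabla\mathcal L_N(\theta)$.*

PROOF. Summing (8) with weights $c_k$ gives, for all $\alpha\in\Omega$,

$$
\nabla\mathcal L_N(\alpha)=\nabla\mathcal L_N(\theta)+J(\alpha)(\alpha-\theta), \tag{11}
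$$

where $J(\alpha)$ is the symmetric matrix

$$
J(\alpha)=\sum_kc_k\Big\{1+R(Y_k,\alpha,\theta)\Big(Z_k^2-1+Z_k^2\frac{(\mathbf a_{k/N}-\theta)^TY_k}{\theta^TY_k}\Big)\Big\}H(Y_k,\alpha).
$$

The last fraction is bounded by $Kb$. Thus Lemma 2 gives $J(\alpha)=G(u_0,\alpha)+O_p(\delta)$ for each fixed $\alpha$. Further, $G(u_0,\cdot)$ is Lipschitz, and $J$ is Lipschitz with constant $K\sum_k|c_k|(1+Z_k^2)=O_p(1)$. Passing to finite nets of $\Omega$ shows that the convergence is uniform in $\alpha$. By Lemma 3, with probability tending to one, $J(\alpha)\ge\gamma I$ on all of $\Omega$.

Since $\hat{\mathbf a}$ minimizes $\mathcal L_N$ on a convex set containing $\theta$, we have $(\hat{\mathbf a}-\theta)^T\nabla\mathcal L_N(\hat{\mathbf a})\le0$. On the event just described, (11) therefore yields

$$
\gamma\,|\hat{\mathbf a}-\theta|\le|\nabla\mathcal L_N(\theta)|.
$$

The right-hand side is $O_p(\delta)$ by Propositions 1 and 2. Hence $\hat{\mathbf a}-\mathbf a=O_p(\delta)$. With probability tending to one, $\hat{\mathbf a}$ is then an interior point and $\nabla\mathcal L_N(\hat{\mathbf a})=0$. Now solve (11) at $\alpha=\hat{\mathbf a}$, using $J(\hat{\mathbf a})=J(\mathbf a)+O_p(\delta)=\Sigma+O_p(\delta)$. $\square$

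Combining the three propositions, we obtain for every bandwidth

$$
\sqrt n\,\{\hat{\mathbf a}-\theta+\Sigma^{-1}m_N(\theta)\}=-\sqrt n\,\Sigma^{-1}\nabla\tilde{\mathcal L}_N(\mathbf a)+O_p\big(\sqrt n\,b\,|m_N(\theta)|\big)+o_p(1). \tag{12}
$$

The first term on the right converges in distribution to $\mathcal N(0,V)$, where

$$
V=w_2\frac{\operatorname{var}(Z_0^2)}2\,\Sigma^{-1}.
$$

It remains to evaluate the nonrandom vector $m_N(\mathbf a)$. This is done in Section 4, with the following result.

PROPOSITION 4. *Under Assumption 2(iv), the vector*

$$
\mu=\frac12w(2)\,\Sigma^{-1}\frac{\partial^2\nabla\mathcal L(u,\mathbf a)}{\partial u^2}\Big|_{u=u_0}
$$

*is well defined, and $m_N(\mathbf a)=b^2\Sigma\mu+O(b^3+N^{-1})$.*

THEOREM 1. *Suppose Assumption 2(i)–(iii) holds.*

(i) *If $b^3N\to0$, then $\sqrt{bN}\,\mathcal B_N(\mathbf a)$ and $\sqrt{bN}\,\nabla\mathcal B_N(\mathbf a)$ tend to zero in probability, and*

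$$
\sqrt{bN}\,(\hat{\mathbf a}-\mathbf a)\xrightarrow{\mathcal D}\mathcal N(0,V).
$$

(ii) *If Assumption 2(iv) also holds and $b^7N\to0$, then $\sqrt{bN}\,\Sigma^{-1}\nabla\mathcal B_N(\mathbf a)=\sqrt{bN}\,b^2\mu+o_p(1)$ and*

$$
\sqrt{bN}\,(\hat{\mathbf a}-\mathbf a)+\sqrt{bN}\,b^2\mu\xrightarrow{\mathcal D}\mathcal N(0,V). \tag{13}
$$

(iii) *With no further condition on $b$, the function $m_N$ has a zero $\theta_N\in\Omega$ for large $N$. For any choice of these zeros,*

$$
\sqrt{bN}\,(\hat{\mathbf a}-\theta_N)\xrightarrow{\mathcal D}\mathcal N(0,V).
$$

PROOF. For (i) and (ii), take $\theta=\mathbf a$ in (12) and in Proposition 2. The latter then reads

$$
\sqrt n\,\nabla\mathcal B_N(\mathbf a)=\sqrt n\,m_N(\mathbf a)+o_p(1).
$$

In case (i), $\sqrt n\,m_N(\mathbf a)=O(\sqrt{b^3N})\to0$, which proves the claims on $\nabla\mathcal B_N$ and $\hat{\mathbf a}$. For $\mathcal B_N$ itself, observe that

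$$
2\{\ell_k(\mathbf a)-\tilde\ell_k(u_0,\mathbf a)\}=\log\mathbf a^TY_k-\log\mathbf a^T\tilde Y_k+Z_k^2\frac{(\mathbf a_{k/N}-\mathbf a)^TY_k}{\mathbf a^TY_k}.
$$

The logarithm is Lipschitz on $[\rho_1,\infty)$, so Lemma 2(a) gives $\mathbb E|\mathcal B_N(\mathbf a)|\le Kb$.

In case (ii), Proposition 4 shows that $\sqrt n\,|m_N(\mathbf a)-b^2\Sigma\mu|$ and $\sqrt n\,b\,|m_N(\mathbf a)|$ are both $O(\sqrt{b^7N})+o(1)$. Both claims follow.

For (iii), Lemmas 2(a) and 3 give $A(\theta)\ge\gamma I$ on $\Omega$. The zeros of $m_N$ are thus the fixed points of the continuous map

$$
\theta\mapsto\mathbf a+A(\theta)^{-1}\sum_kc_kG(k/N,\theta)(\mathbf a_{k/N}-\mathbf a).
$$

This map sends $\Omega$ into the ball of radius $Kb$ about $\mathbf a$, which lies in $\Omega$ for large $N$. A fixed point exists by Brouwer's theorem, and every fixed point satisfies $\theta_N-\mathbf a=O(b)$. Apply (12) with $\theta=\theta_N$. $\square$

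REMARK 2. Parts (i) and (ii) are Theorem 3 of [5], with the bandwidth exponent in (ii) corrected. Part (iii) centers at a pseudo-true value in the sense of White [14]. It shows that, for any bandwidth, (13) holds if and only if $\sqrt{bN}(\theta_N-\mathbf a+b^2\mu)\to0$.

**4. Derivatives in rescaled time.** By (7), the function $\nabla\mathcal L(u,\mathbf a)$ contains the factor $\mathbf a-\mathbf a_u$, which vanishes at $u_0$. Two derivatives of $G$ are therefore enough for a third-order remainder. We obtain them by differentiating (2) term by term, as in [5].

LEMMA 4. *Under Assumption 2(iv), $u\mapsto G(u,\mathbf a)$ is twice continuously differentiable near $u_0$.*

PROOF. Choose a compact interval $U$ about $u_0$ on which all $a_j\ge\rho_1$ and for which $\bar q=\sum_{j=1}^p\max_Ua_j<1$. A term $\pi(u)$ of (2) with index $r$ is a nonnegative random multiple of a product of $r+1$ coefficient functions. Since $|a_j'|+|a_j''|\le Ka_j$ on $U$,

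$$
|\pi'|\le K(r+1)\pi,\qquad|\pi''|\le K(r+1)^2\pi.
$$

Let $D_t=\sum(r+1)^2\max_U\pi$, summed over all terms of (2). Then $\mathbb ED_t\le K\sum_r(r+1)^2\bar q^{\,r}<\infty$. Hence $x(u)=\tilde X_t(u)^2$ is almost surely twice continuously differentiable on $U$, with $|x'|+|x''|\le KD_t$. By the Cauchy–Schwarz inequality,

$$
|x'|^2\le K\Big(\sum\pi\Big)\Big(\sum(r+1)^2\pi\Big)\le K\,x\,D_t.
$$

Put $y(u)=\tilde Y_0(u)$ and $D=D_{-1}+\dots+D_{-p}$. Then $|y'|+|y''|\le KD$ and $|y'|^2\le K|y|D$. From (9) and $|y|\ge1$ we get

$$
|\partial_uH(y(u),\mathbf a)|\le KD,\qquad|\partial_u^2H(y(u),\mathbf a)|\le K\Big(\frac{|y''|}{|y|}+\frac{|y'|^2}{|y|^2}\Big)\le KD.
$$

Since $\mathbb ED<\infty$, dominated convergence completes the proof. $\square$

PROOF OF PROPOSITION 4. By (7) and Lemma 4, $\nabla\mathcal L(\cdot,\mathbf a)$ is twice continuously differentiable near $u_0$, so $\mu$ exists. Let $G'$, $\mathbf a'$ and $\mathbf a''$ denote derivatives of $G(u,\mathbf a)$ and $\mathbf a_u$ at $u_0$. We have

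$$
G(u_0+h,\mathbf a)=\Sigma+hG'+O(h^2),\qquad\mathbf a-\mathbf a_{u_0+h}=-h\mathbf a'-\tfrac12h^2\mathbf a''+O(|h|^3).
$$

Multiplying these gives

$$
\nabla\mathcal L(u_0+h,\mathbf a)=-h\Sigma\mathbf a'-h^2\big(G'\mathbf a'+\tfrac12\Sigma\mathbf a''\big)+O(|h|^3).
$$

The coefficient of $h^2$ is half the second derivative at $u_0$. Therefore

$$
\mu=-w(2)\big(\tfrac12\mathbf a''+\Sigma^{-1}G'\mathbf a'\big). \tag{14}
$$

Now put $h=k/N-u_0$, sum with weights $c_k$, and use (10) together with $w(1)=0$. $\square$

**5. The bandwidth condition.** We show that (13) can fail when $b^{13}N\to0$, although all assumptions of [5] hold.

Let the $Z_t$ be standard normal, and take $u_0=1/2$, $\rho_1=1/(20p)$ and $\rho_2=2$. For $r\in\{3,4\}$ put

$$
a_0(u)=1+(u-u_0)^r,\qquad a_1(u)=\dots=a_p(u)=\frac1{10p},\qquad b=N^{-1/(2r+1)}.
$$

Then $b^{13}N\to0$. The twelfth-moment condition of [5] holds because $(\mathbb EZ_0^{12})^{1/6}<5$ and $\sum_{j\ge1}a_j=1/10$, and its other conditions are immediate. By (14), $\mu=0$.

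With $e=(1,0,\dots,0)^T$, Lemma 2(a) and (10) give

$$
m_N(\mathbf a)=-\sum_kc_k\Big(\frac kN-u_0\Big)^rG(k/N,\mathbf a)e=-(-b)^rw(r)\,\Sigma e+O(b^{r+1}+N^{-1}).
$$

Since $\sqrt n\,b^r=1$, the expansion (12) yields

$$
\sqrt{bN}\,(\hat{\mathbf a}-\mathbf a)\xrightarrow{\mathcal D}\mathcal N\big((-1)^rw(r)\,e,\ V\big).
$$

This contradicts (13) whenever $w(r)\ne0$.

For $r=3$, take $W(x)=1-3x+20x^3$ on $[-1/2,1/2]$. This kernel satisfies Assumption 2(iii) and has $w(3)=1/140$. Here $b^7N=1$, so the condition in Theorem 1(ii) is sharp.

For $r=4$, take the rectangular kernel, which has $w(4)=1/80$. Thus the exponent 13 fails for symmetric kernels as well.

**6. Concluding remarks.** Apart from calculus, the proof of Theorem 1(i) and (ii) relies only on the martingale central limit theorem. It uses no ergodic theorem, no mixing or near epoch dependence, and no dependence estimate for a derivative process. The paths $u\mapsto\tilde X_t(u)^2$ are differentiated only to justify differentiating $G$.

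The economy comes from two features of the model. The conditional variance is linear in the parameter, which gives (6) and (8). The coordinates of $\Omega$ are bounded away from zero, as in [5], which makes $H$ bounded. The theories in [1, 4, 11] also cover models without these features, and our argument does not replace them there.

## APPENDIX

**A.1. The contraction inequality.**

PROOF OF LEMMA 1. Consider two recursions driven by the same innovations,

$$
x_t=Z_t^2\,\theta_t^Ty_t,\qquad\bar x_t=Z_t^2\,\bar\theta_t^T\bar y_t,\qquad t>s.
$$

Here $y_t=(1,x_{t-1},\dots,x_{t-p})^T$, the vector $\bar y_t$ is defined likewise, and $\theta_t,\bar\theta_t$ are nonrandom values of the curve $u\mapsto\mathbf a_u$. The starting values are nonnegative and $\mathcal F_s$-measurable, with bounded means.

Since $\mathbb Ex_t\le\max_ua_0(u)+q\max_{1\le j\le p}\mathbb Ex_{t-j}$, all means stay bounded, and the same holds for $\bar x_t$. Subtracting the two recursions, we find that $d_t=\mathbb E|x_t-\bar x_t|$ satisfies

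$$
d_t\le K|\theta_t-\bar\theta_t|+q\max_{1\le j\le p}d_{t-j},\qquad t>s.
$$

Iterate this inequality, always following a maximizing lag, until a time at most $s$ is reached. Each step goes back at most $p$ units, so at least $(t-s)/p$ steps are taken. Hence

$$
d_t\le K\sum_{i\ge0}q^i\max_{\substack{t-ip\le r\le t\\ r>s}}|\theta_r-\bar\theta_r|+K\lambda^{t-s}. \tag{A.1}
$$

For $s-p<t\le s$, the bound $d_t\le K\lambda^{t-s}$ is trivial.

To prove (3), take $s=0$, $x_t=X_{t,N}^2$ and $\bar x_t=\tilde X_t(u)^2$. The maximum in (A.1) is then at most $K(|t/N-u|+ip/N)$. Apply the resulting bound to each entry of $Y_t-\tilde Y_t(u)$.

To prove (4), take $x_t=X_{t,N}^2$, and let $\bar x_t$ have the same coefficients but start from $\bar x_r=0$ for $r\le s$. Then $\bar y_t$ is independent of $\mathcal F_s$, and (A.1) gives $\mathbb E|Y_t-\bar y_t|\le K\lambda^{t-s}$. Therefore

$$
|\operatorname{cov}(f(Y_s),g(Y_t))|=|\operatorname{cov}(f(Y_s),g(Y_t)-g(\bar y_t))|\le K\|f\|_\infty\operatorname{Lip}(g)\,\lambda^{t-s}.
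$$

The process $\tilde Y_t(u)$ is the special case of constant coefficients. $\square$

**A.2. Weighted sums and the information matrix.**

PROOF OF LEMMA 2. In the window $k\ge u_0N/2$, so $\lambda^k\le K/N$. By (3),

$$
\mathbb E|Y_k-\tilde Y_k(k/N)|\le K/N,\qquad\mathbb E|Y_k-\tilde Y_k|\le Kb.
$$

Part (a) follows from the triangle inequality, the Lipschitz property of $H$ and (10).

In (b), the first bound above shows that the sum has mean $O(C/N)$. By (4), its variance is at most $KC^2n^{-2}\sum_{j,k}\lambda^{|j-k|}\le KC^2/n$. The stationary version has mean zero and the same variance bound.

In (c) the summands are orthogonal, and the $k$th has second moment $c_k^2\operatorname{var}(Z_0^2)\|g_k\|_2^2$. $\square$

PROOF OF LEMMA 3. We use the identifiability argument familiar from stationary models (cf. [2]). Suppose $z^TG(u_0,\alpha)z=0$ for some $z\ne0$. Then $z^T\tilde Y_0=0$ almost surely. As the first entry of $\tilde Y_0$ is 1, there is a smallest $j\ge1$ with $z_j\ne0$.

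Now $\tilde X_{-j}(u_0)^2=Z_{-j}^2\,\mathbf a^T\tilde Y_{-j}$ and $\mathbf a^T\tilde Y_{-j}>0$. Solving $z^T\tilde Y_0=0$ for $Z_{-j}^2$ expresses it as an $\mathcal F_{-j-1}$-measurable variable. It is therefore independent of itself and so constant, contrary to Assumption 2(i).

Thus each $G(u_0,\alpha)$ is positive definite. Continuity in $\alpha$ and compactness of $\Omega$ give the uniform bound. $\square$
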